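\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{oldtheorem}{Theorem}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Characterization of the Sections and Projections of $\C$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $\Omega\subset\C^m$ is a domain containing no complex line. We give a necessary and sufficient condition for $\Omega$ to be a section, or a projection, of a higher-dimensional $\C$-convex domain containing no complex line. The same condition decides whether $\Omega\times\C^k$ can be exhausted by smooth bounded $\C$-convex domains. For plane domains it is Epstein's univalence criterion.
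\end{abstract}

\section{Introduction}

Suppose that $G\subset\C^N$ is a $\C$-convex domain, that is, every nonempty intersection of $G$ with a complex line is connected and simply connected. We call $G$ \emph{nondegenerate} if it contains no complex line. Sections and linear projections of $G$ are again $\C$-convex. One cannot go back up in dimension by taking the product with a disc, because such a product is in general not $\C$-convex. In fact there is an obstruction: Znamenski\u{\i} and Znamenskaya \cite{ZZ} found a restriction on plane sections and projections, which they called spiral connectedness. Their work leads to two problems.
\begin{itemize}
\item[(A)] Which domains are sections, or projections, of nondegenerate $\C$-convex domains of higher dimension?
\item[(B)] Which degenerate $\C$-convex domains can be exhausted by smooth bounded $\C$-convex domains?
\end{itemize}
Here ``exhausted by'' means ``an increasing union of''. Problem (B) is the degenerate case of Aizenberg's exhaustion problem. In suitable linear coordinates a degenerate $\C$-convex domain other than $\C^N$ is $\Omega\times\C^k$ with $\Omega$ nondegenerate, and an exhaustion need not exist; see \cite{ZZ} and the remarks after Proposition 3 of \cite{NPZ}. To our knowledge, no necessary and sufficient condition was known for either problem, even when $\Omega$ is a plane domain.

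A sufficient condition comes from the following classical result.

\begin{oldtheorem}[Section 4.6 of \cite{Hor94}]
Let $G\subset\C^N$, $N\geq2$, be a bounded domain with smooth boundary. If the real Hessian of a defining function is positive definite on each complex tangent space of $\partial G$, then $G$ is $\C$-convex.
\end{oldtheorem}

Such domains are called \emph{strongly linearly convex}. Kiselman \cite{Kis} studied the hypothesis for Hartogs domains $\{(z,s):z\in\Omega,\ |s|^2<U(z)\}$. At the boundary points with $s\neq0$ it reads
\begin{align}\label{eq:K}
\tfrac12D^2U(y,y)<\frac{|\partial U\cdot y|^2}{U},\qquad y\in\C^m\setminus\{0\},
\end{align}
where $D^2U$ is the real Hessian and $\partial U\cdot y=\sum U_iy_i$. Write $U=e^{-u}$ and
\begin{align}
A=(u_{i\overline j}),\qquad B=(u_{ij}-u_iu_j),\qquad M=A-B\,\overline{A^{-1}}\ \overline B .
\end{align}
Then (\ref{eq:K}) says that $\sum A_{ij}y_i\overline{y_j}+\re\sum B_{ij}y_iy_j>0$. By Lemma A.1 of \cite{HS}, this is equivalent to $A>0$ and $M>0$.

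\begin{condition}[Potential Condition]\label{cond}
The domain carries a smooth function $u$ such that $A>0$, $M>0$, and $u+\log(1+|z|^2)$ is an exhaustion function.
\end{condition}

We show that, up to exhaustion, this sufficient condition is also necessary. No boundary regularity is assumed.

\begin{theorem}\label{main}
Let $\Omega\subset\C^m$, $m\geq1$, be a domain containing no complex line. The following are equivalent.
\begin{itemize}
\item[(i)] For some $k\geq1$ there is a nondegenerate $\C$-convex domain $G\subset\C^m\times\C^k$ with $\Omega=\{z:(z,0)\in G\}$.
\item[(ii)] For some $k\geq1$ there is a nondegenerate $\C$-convex domain $G\subset\C^m\times\C^k$ whose projection to $\C^m$ is $\Omega$.
\item[(iii)] For some $k\geq1$, $\Omega\times\C^k$ is exhausted by bounded $\C$-convex domains.
\item[(iv)] For every $k\geq1$, $\Omega\times\C^k$ is exhausted by strongly linearly convex domains.
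\item[(v)] $\Omega$ is exhausted by domains satisfying Condition \ref{cond}.
\end{itemize}
In this case (i) and (ii) hold for every $k\geq 1$ with $G=\{z\in\Omega,\ |s|^2<U(z)\}$, for a single function $U$. If $\Omega$ is bounded, so is this $G$.
\end{theorem}

For $m=1$ the inequalities in Condition \ref{cond} become
\begin{align}\label{eq:Ep}
|u_{zz}-u_z^2|<u_{z\overline z}.
\end{align}
This is Epstein's univalence criterion \cite{Ep86}, \cite{Ep87}. It says that the surface in hyperbolic $3$-space determined by the metric $e^u|dz|$ has principal curvatures in $(-1,1)$. So the plane sections of nondegenerate $\C$-convex domains are exactly the increasing unions, other than $\C$, of Epstein's domains. The same class answers (B) for the domains that contain a complex hyperplane. The criterion gives sharp answers in concrete cases.

\begin{theorem}\label{spiral}
Let $a\in\mathbb R$ and $0<\beta\leq\pi/(1+a^2)$. The spiral domain
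$\Sigma_{a,\beta}=\{e^{(1+ia)\zeta}:|\im\zeta|<\beta\}$
has the properties (i)--(v) if and only if $|a|\leq1$.
\end{theorem}

Property (v) passes to increasing unions. Hence some Jordan domains with real-analytic boundary are not sections of any nondegenerate $\C$-convex domain.

The method comes from Hu and Sheng \cite{HS}. They express convexity by the positivity of a Schur complement of the form $M$, and carry it from the boundary to the interior by a maximum principle for the K\"ahler--Einstein equation. We carry $\C$-convexity from $\partial G$ to the level sets of the pluricomplex Green function with poles along the section, and then read off the potential at the poles. For smooth strongly linearly convex data, results on level sets of this kind are due to Lempert \cite{Lem} for a point pole and to Hu \cite{Hu} for rings. Our data are not smooth, so we replace the pointwise computation by a two-point maximum principle. Its infinitesimal form is again an identity for the Schur complement; see (\ref{eq:schur}).

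The K\"ahler--Einstein potential of $\Omega$ itself cannot serve as $u$. For $m=1$ it turns (\ref{eq:Ep}) into Nehari's bound on the Schwarzian derivative of the Riemann map. That bound fails for the slit plane $\Sigma_{0,\pi}$, which is a section by Theorem \ref{spiral}.

For bounded domains, smooth exhaustions were constructed by Jacquet \cite{Jac} for $C^2$ boundaries, by Edigarian \cite{Edi} for $C^{1,\alpha}$ boundaries with $\alpha>1/2$, and by Gupta \cite{Gup} for a class of $C^1$ boundaries. We do not use these results. It is conjectured in \cite{NPZ} that an exhaustion exists whenever the domain contains no complex hyperplane. We do not decide this conjecture. By Theorem \ref{main}, its degenerate case is equivalent to the assertion that every nondegenerate $\C$-convex domain of dimension $m\geq2$ satisfies (v).

\section{Proof of the Main Theorem}

In subsection \ref{sec:level} we prove the two-point maximum principle. In subsection \ref{sec:hartogs} we use it to build a $\C$-convex Hartogs domain over a section, and in subsection \ref{sec:smooth} we smooth this domain. The equivalences are proved in subsection \ref{sec:equiv}.

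We write psh for plurisubharmonic, $\pi(z,s)=z$, and $q=1+|z|^2$. A compact set is $\C$-convex if its intersection with each complex line is connected and has connected complement in that line. We use the following known facts.

\begin{itemize}
\item[(F1)] (\cite[Section 2.3]{APS}.) Each point outside a $\C$-convex domain lies on a complex hyperplane that misses the domain. In particular the domain is pseudoconvex. Projections of $\C$-convex domains are $\C$-convex. If $X\ni0$ is $\C$-convex and open (respectively compact), then $X^*=\{w:w\cdot x\neq1\text{ for all }x\in X\}$ is $\C$-convex and compact (respectively open), and $X^{**}=X$.

\item[(F2)] (\cite[Theorem 2.5.2]{APS}.) If $G\subset\C^N$, $N\geq 2$, is a bounded $\C$-convex domain and $P\in\partial G$, the set of complex hyperplanes through $P$ that miss $G$ is connected.

\item[(F3)] For a domain $G$ and an open ball $\Ball\Subset G$, let $\omega=\omega_{\Ball,G}$ be the supremum of the psh functions that are $\leq1$ on $G$ and $\leq0$ on $\Ball$. It is psh and $0\le\omega<1$. A nondegenerate $\C$-convex domain is biholomorphic to a bounded hyperconvex domain \cite[Proposition 3]{NPZ}. For such $G$, the function $\omega$ is continuous and $\{\omega\leq c\}$ is compact for $c<1$ \cite[Section 4.5]{Kli}. The product property \cite{EP} says that a psh function which is $\leq1$ on $G\times G$ and $\leq0$ on $\Ball\times\Ball$ is at most $\max\{\omega(P_0),\omega(P_1)\}$ at $(P_0,P_1)$.

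\item[(F4)] (\cite{RS}.) Let $G\subset\C^m\times\C$ be a bounded domain meeting $\{s=0\}$. There is a largest psh function $g\leq0$ on $G$ with $g\leq\log|s|+O(1)$ locally. If a psh function $v\leq0$ on $G\times G$ satisfies $v\leq\log\max\{|s_0|,|s_1|\}+O(1)$ locally, where $P_j=(z_j,s_j)$, then $v(P_0,P_1)\leq\max\{g(P_0),g(P_1)\}$.
\end{itemize}

\subsection{A Two-Point Maximum Principle}\label{sec:level}

Let $G$ be a $\C$-convex domain and let $\varphi$ be psh on $G$. For $P_0,P_1\in G$ set
\begin{align}
\mu_\varphi(P_0,P_1)=\inf_\gamma\ \max_{\lambda\in\gamma}\ \varphi\big(P_0+\lambda(P_1-P_0)\big),
\end{align}
where $\gamma$ runs over the paths from $0$ to $1$ in the simply connected domain $\{\lambda:P_0+\lambda(P_1-P_0)\in G\}$. By Lemma \ref{minimax}, $\mu_\varphi$ is psh on $G\times G$.

The following computation explains this, although the proof does not use it. Let $\varphi(t,\lambda)$ be smooth and strictly psh in two variables, and let $\mu(t)$ be the value of $\varphi(t,\cdot)$ at a nondegenerate critical point. With $A=\varphi_{\lambda\overline\lambda}$, $B=\varphi_{\lambda\lambda}$ and $M=A-|B|^2/A$ we have
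\begin{align}\label{eq:schur}
\mu_{t\overline t}=\Big(\varphi_{t\overline t}-\frac{|\varphi_{t\overline\lambda}|^2}{A}\Big)-\frac{|\varphi_{t\lambda}-BA^{-1}\varphi_{t\overline\lambda}|^2}{M}.
\end{align}
A saddle point is a critical point with $M<0$, and there the right-hand side is positive.

\begin{proposition}\label{level}
(a) If $G$ is a nondegenerate $\C$-convex domain, $\omega=\omega_{\Ball,G}$ and $0<c<1$, then $G_c=\{\omega<c\}\Subset G$ is a bounded $\C$-convex domain.

(b) If $G$ is $\C$-convex and as in (F4), then $\mu_g(P_0,P_1)=\max\{g(P_0),g(P_1)\}$.
\end{proposition}

\begin{proof}
Clearly $\mu_\varphi(P_0,P_1)\geq\max\{\varphi(P_0),\varphi(P_1)\}$ for every $\varphi$.

(a) We have $\mu_\omega\leq1$, and segments show that $\mu_\omega=0$ on $\Ball\times\Ball$. By (F3), $\mu_\omega(P_0,P_1)=\max\{\omega(P_0),\omega(P_1)\}$. Hence $G_c\cap L$ is connected for each complex line $L$. It is simply connected by the maximum principle, since $\omega$ is subharmonic on the simply connected domain $G\cap L$.

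(b) We have $\mu_g\leq0$. Fix a pair of points of $G$ and a path $\gamma$ for this pair. For all nearby pairs and $\lambda\in\gamma$, the points $P_0+\lambda(P_1-P_0)$ stay in a fixed compact subset of $G$. Their last coordinate is bounded by $C\max\{|s_0|,|s_1|\}$. So $\mu_g\leq\log\max\{|s_0|,|s_1|\}+O(1)$ locally, and (F4) applies.
\end{proof}

\subsection{Building a Hartogs Domain over a Section}\label{sec:hartogs}

For a function $U:\Omega\to(0,\infty)$ we write $H(\Omega,U)=\{(z,s)\in\Omega\times\C:|s|^2<U(z)\}$.

\begin{proposition}\label{hartogs}
Let $G\subset\C^m\times\C$ be a bounded $\C$-convex domain with nonempty section $\Omega=\{z:(z,0)\in G\}$. Then there is a function $U$ such that $H(\Omega,U)$ is a bounded $\C$-convex domain.
\end{proposition}

\begin{proof}
Let $|s|<R$ on $G$. The function $\tilde g=g-\log|s|$ is locally bounded above, so it extends to a psh function on $G$. Since $\log(|s|/R)\leq g$, we have $\tilde g\geq-\log R$. Put $U(z)=e^{-2\tilde g(z,0)}$. Then $H=H(\Omega,U)$ is open and bounded.

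Take two points of $H$, and let $\lambda\mapsto(z(\lambda),\sigma(\lambda))$ be the affine map that passes through them at $\lambda=0$ and $\lambda=1$. For $r$ in a small disc about $0\in\C$, consider the psh function
\begin{align}
\varphi(r,\lambda)=\log|\sigma(\lambda)|+\tilde g\big(z(\lambda),r\sigma(\lambda)\big)
\end{align}
on the pseudoconvex set where $(z(\lambda),r\sigma(\lambda))\in G$. The fibres of this set over $r$ are simply connected domains containing $0$ and $1$. Let $\mu(r)$ be the minimax function of Lemma \ref{minimax}. For $r\neq0$ we have $\varphi=g(z(\lambda),r\sigma(\lambda))-\log|r|$, so Proposition \ref{level}(b) gives
\begin{align}
\mu(r)=\max\{\varphi(r,0),\varphi(r,1)\}.
\end{align}
Both sides are subharmonic in $r$ or identically $-\infty$, so they also agree at $r=0$. Thus $\mu(0)<0$. The intersection of $H$ with our line is $\{\lambda:z(\lambda)\in\Omega,\ \varphi(0,\lambda)<0\}$, and the two points lie in one component of it. Its components are simply connected by the maximum principle.
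\end{proof}

Next we arrange that $U$ vanishes at the boundary.

\begin{lemma}\label{vanish}
Let $H=H(\Omega,U)$ be a bounded $\C$-convex domain and let $E\subset\Omega$ be compact. There is a bounded $\C$-convex domain $H(\Omega',U')$ with $E\subset\Omega'\Subset\Omega$ and $U'\to0$ at $\partial\Omega'$.
\end{lemma}

\begin{proof}
We may assume $0\in\Omega$. Let $\Ball\Subset H$ be a ball of radius $r$ about the origin, and put $\Ball_0=\pi(\Ball)$, $\omega=\omega_{\Ball,H}$, $\omega_0=\omega_{\Ball_0,\Omega}$. The definitions give $\omega(z,0)=\omega_0(z)\leq\omega(z,s)$. The domain $H_c=\{\omega<c\}$ is $\C$-convex and invariant under rotations of $s$. So $H_c=H(\Omega',U')$ with $\Omega'=\{\omega_0<c\}$, and $E\subset\Omega'$ if $c$ is close to $1$.

Choose $\kappa>0$ with $\kappa(|z|^2-r^2)\leq1$ on $\Omega$. Then $\kappa(|z|^2-r^2)\leq\omega_0$. Hence the function $\tilde\omega$, equal to $\kappa(|z|^2-r^2)$ on $\Ball_0$ and to $\omega_0$ elsewhere, is psh. Let $|s|<R$ on $H$, and for $0<\varepsilon<R$ put
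\[
v=\tilde\omega(z)+\kappa\varepsilon^2\log^+(|s|/\varepsilon),\qquad b=\kappa\varepsilon^2\log(R/\varepsilon).
\]
Since $\varepsilon^2\log^+(|s|/\varepsilon)\leq|s|^2$, we have $v\leq0$ on $\Ball$. Also $v\leq1+b$ on $H$. Therefore $v\leq(1+b)\omega$. If $(z,s)\in\overline{H_c}$ and $z\in\partial\Omega'$, then $\tilde\omega(z)=c\geq\omega(z,s)$, and we obtain $|s|\leq\varepsilon^{1-c}R^c$. Letting $\varepsilon\to0$ gives $s=0$.
\end{proof}

\subsection{Smoothing the Hartogs Domain}\label{sec:smooth}

Let $H(\Omega,U)$ be a bounded $\C$-convex domain. For $z_0\in\Omega$ put
\begin{align}
\Gamma(z_0)=\big\{a\in\C^m:\ U(z)\leq U(z_0)\,|1+a\cdot(z-z_0)|^2\ \text{ for all }z\in\Omega\big\}.
\end{align}
This set parametrizes the complex hyperplanes through $(z_0,\sqrt{U(z_0)})$ that miss $H(\Omega,U)$. By (F1) it is nonempty. Let $\delta(z_0)$ be the distance from $z_0$ to $\partial\Omega$. Since $U>0$, each $a\in\Gamma(z_0)$ satisfies $|a|\leq1/\delta(z_0)$. Thus $\Gamma(z_0)$ is compact, and
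\begin{align}\label{eq:harnack}
U(z)\leq U(z_0)\Big(1+\frac{|z-z_0|}{\delta(z_0)}\Big)^2 .
\end{align}
In particular $\log U$ is locally Lipschitz.

\begin{lemma}\label{support}
If $U(z)\leq U(z_0)\big(1+2\re\, a\cdot(z-z_0)\big)+o(|z-z_0|)$ as $z\to z_0$, then $a\in\Gamma(z_0)$.
\end{lemma}

\begin{proof}
It suffices to check the defining inequality on each complex line through $z_0$. So we may assume $m=1$, $z_0=0$ and $U(0)=1$. Write $\Gamma=\Gamma(0)$.

For $y\in\C$ and small $t>0$ choose $a_t\in\Gamma(ty)$. Then $1\leq U(ty)|1-ta_ty|^2$, so $U(ty)\geq1+2t\re(a_ty)-O(t^2)$. Any limit point $a'$ of $a_t$ as $t\to0$ lies in $\Gamma$ and satisfies $\re(a'y)\leq\re(ay)$. As $y$ is arbitrary, $a$ lies in the convex hull of $\Gamma$. It remains to show that $\Gamma$ is convex.

By (F2), $\Gamma$ is connected, so it is convex if it lies in a real line. Otherwise let $b$ be an interior point of its convex hull. There are $c,r>0$ such that
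\[
U(z)\leq\min_{a'\in\Gamma}|1+a'z|^2\leq|1+bz|^2-c|z|\qquad\text{for }|z|\leq r .
\]
For $\theta<1$ close to $1$, the set $\{z\in\Omega:\theta^2|1+bz|^2<U(z)\}$ contains $0$ and misses the circle $|z|=r$. It is connected, being the intersection of $H(\Omega,U)$ with a line. So it lies in $\{|z|<r\}$. Letting $\theta\to1$ gives $b\in\Gamma$. Since $\Gamma$ is closed, it equals its convex hull.
\end{proof}

We call a continuous function $U:\Omega\to(0,\infty)$ on an arbitrary domain \emph{admissible} if it has two properties. First, $\{U\geq\varepsilon q\}$ is compact for every $\varepsilon>0$. Second, on every open set $\Omega_1\Subset\Omega$, $U$ is a uniform limit of smooth positive functions $U_\nu$ with
\begin{align}\label{eq:approx}
\tfrac12D^2U_\nu(y,y)\leq\frac{|\partial U_\nu\cdot y|^2}{U_\nu}+\eta_\nu|y|^2,\qquad\eta_\nu\to0 .
\end{align}
If $u$ is as in Condition \ref{cond}, then $e^{-u}$ is admissible.

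\begin{lemma}\label{admissible}
If $H(\Omega,U)$ is a bounded $\C$-convex domain and $U\to0$ at $\partial\Omega$, then $U$ is admissible.
\end{lemma}

\begin{proof}
The first property is clear. For the second, fix open sets $\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset\Omega$ and form the sup-convolution
\[
U^t(x)=\max_{z\in\overline{\Omega_3}}\Big(U(z)-\frac{|x-z|^2}{t}\Big),\qquad x\in\Omega_2 .
\]
Since $U$ is Lipschitz on $\overline{\Omega_3}$, we have $U^t\to U$ uniformly as $t\to0$. For small $t$, every maximum point $z$ lies in $\Omega_3$.

Fix $x$ and a maximum point $z$, and define $a$ by $U(z)a=\overline{(z-x)}/t$. By Lemma \ref{support}, $U\leq U(z)|\ell|^2$ on $\Omega$, where $\ell(z')=1+a\cdot(z'-z)$. For small $t$, uniformly in $x$, we have $tU(z)|a|^2\leq1/2$. The sup-convolution of $U(z)|\ell|^2$ over $\C^m$ is then
\[
F=\frac{U(z)}{1-tU(z)|a|^2}\,|\ell|^2 ,
\]
and $U^t\leq F$. By the choice of $a$, the point $z$ is critical for the concave function $U(z)|\ell|^2-|x-\cdot|^2/t$. Hence $U^t(x)=F(x)$.

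So $U^t$ is touched from above at each point by a quadratic polynomial with uniformly bounded Hessian. Also $U^t+|x|^2/t$ is locally convex. Therefore $U^t\in C^{1,1}_{\rm loc}(\Omega_2)$. Each $F$ satisfies $\frac12D^2F(y,y)=|\partial F\cdot y|^2/F$, so
\[
\tfrac12D^2U^t(y,y)\leq\frac{|\partial U^t\cdot y|^2}{U^t}\qquad\text{almost everywhere.}
\]
The right-hand side is continuous. Mollifying $U^t$ at a sufficiently small scale gives (\ref{eq:approx}) on $\Omega_1$.
\end{proof}

We call $(\Omega',V)$ a \emph{regular pair} if $\Omega'$ is a smooth bounded domain, $V$ is a smooth defining function that is positive in $\Omega'$, and $\{(z,s)\in\Omega'\times\C^k:|s|^2<V(z)\}$ is strongly linearly convex for every $k\geq1$. In that case $V$ satisfies (\ref{eq:K}), so $\Omega'$ satisfies Condition \ref{cond}. Rescaling $s$ shows that $(\Omega',RV)$ is regular for all $R>0$. Consider the property
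\begin{itemize}
\item[$(*)$] every compact subset of $\Omega$ lies in $\Omega'$ for some regular pair $(\Omega',V)$ with $\Omega'\Subset\Omega$.
\end{itemize}

\begin{lemma}\label{strict}
A domain $\Omega$ that carries an admissible function $U$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $E\subset\Omega$ be compact; we may assume that it is connected. Choose $\varepsilon_0>0$ with $U>3\varepsilon_0q$ on $E$, and an open set $\Omega_1\Subset\Omega$ containing $\{U\geq\varepsilon_0q/2\}$. Take $U_\nu$ as in (\ref{eq:approx}) with $\nu$ large. Let $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$ be a regular value of $U_\nu/q$, and put $V=U_\nu-\varepsilon q$. Then $V>0$ on $E$ and $V<0$ near $\partial\Omega_1$. Let $\Omega'$ be the component of $\{V>0\}$ that contains $E$.

The function $\rho=|s|^2-V$ is a smooth defining function of the Hartogs domain over $\Omega'$. Let $(y,y')$ be a complex tangent vector at a boundary point $(z,s)$. Then $U_\nu=|s|^2+\varepsilon q$ and $\partial U_\nu\cdot y=\overline s\cdot y'+\varepsilon\,\overline z\cdot y$. By the Cauchy--Schwarz inequality,
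\[
\frac{|\partial U_\nu\cdot y|^2}{U_\nu}\leq|y'|^2+\frac{\varepsilon|z|^2}{q}|y|^2 .
\]
Together with (\ref{eq:approx}) this gives
\begin{align}
\tfrac12D^2\rho\big((y,y'),(y,y')\big)=|y'|^2-\tfrac12D^2U_\nu(y,y)+\varepsilon|y|^2\geq\Big(\frac{\varepsilon}{q}-\eta_\nu\Big)|y|^2 .
\end{align}
For large $\nu$ this is positive when $y\neq0$. When $y=0$ the left-hand side is $|y'|^2$.
\end{proof}

\subsection{Proving the Equivalences}\label{sec:equiv}

We show that each of (i)--(v) is equivalent to $(*)$. Note that $(*)$ passes to increasing unions. By Lemma \ref{strict} and the remarks before it, (v) is equivalent to $(*)$.

\medskip
\noindent{\bf (i) implies $(*)$.}
After taking a section of $G$ we may assume $k=1$. Let $E\subset\Omega$ be compact. For $c$ close to $1$, the domain $G_c$ of Proposition \ref{level} is bounded and $\C$-convex, and its section contains $E$. Now apply Proposition \ref{hartogs} and Lemmas \ref{vanish}, \ref{admissible} and \ref{strict}, in this order.

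\medskip
\noindent{\bf $(*)$ implies (iv), (iv) implies (iii), and (iii) implies $(*)$.}
Assume $(*)$. Every compact subset of $\Omega\times\C^k$ lies in a domain $\{z\in\Omega',\ |s|^2<RV\}\Subset\Omega\times\C^k$ with $(\Omega',V)$ regular and $R$ large. This gives (iv), and (iii) follows. If (iii) holds, the sections by $\{s=0\}$ of the exhausting domains increase to $\Omega$. Each nonempty one satisfies (i), and hence $(*)$.

\medskip
\noindent{\bf (ii) implies $(*)$.}
We may assume $0\in G$. Take $\Ball$ centred at $0$. Given a compact set $E\subset\Omega$, choose $c$ with $E\subset\pi(G_c)$. The sets $G_{c'}^*$, $c<c'<1$, are compact and $\C$-convex by (F1). For $c'<c''$, the set $G_{c''}^*$ lies in the interior of $G_{c'}^*$, because $G_{c'}\Subset G_{c''}$. Hence their union $G'\subset G_c^*$ is a bounded $\C$-convex domain.

For any set $X$, the section of $X^*$ by $\{s=0\}$ is $(\pi X)^*$. So the section $\Omega'$ of $G'$ satisfies $\Omega^*\subset\Omega'\subset(\pi G_c)^*$. Since $\Omega'$ satisfies (i), there is a regular pair $(\Omega'',V)$ with $\Omega^*\subset\Omega''\Subset\Omega'$. The closure of $H(\Omega'',V)$ is $\C$-convex, being the intersection of a nested sequence of slightly larger strongly linearly convex domains. By (F1), its dual is a bounded $\C$-convex domain. The section of this dual is $(\overline{\Omega''})^*$, and
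\[
E\subset(\pi G_c)^{**}\subset(\overline{\Omega''})^*\subset\Omega^{**}=\Omega .
\]
Thus $E$ lies in a subdomain of $\Omega$ that satisfies (i), and hence $(*)$.

\medskip
\noindent{\bf $(*)$ implies (i) and (ii).}
Choose regular pairs $(\Omega_j,V_j)$ with $\Omega_j$ increasing to $\Omega$. We may assume $0\in\Omega_1$ and $V_j(0)=1$. Each $\Omega_j$ is $\C$-convex, and therefore so is $\Omega$. By (\ref{eq:harnack}), a subsequence of $V_j$ converges locally uniformly to a continuous function $U>0$. The function $-\log U$ is psh, and $U$ is bounded if $\Omega$ is.

Fix $k\geq1$ and put $G=\{(z,s)\in\Omega\times\C^k:|s|^2<U(z)\}$. This domain contains no complex line, and $\Omega$ is both its section and its projection. By the maximum principle for $\log|s|^2-\log U$, the components of its intersection with a line are simply connected. It remains to join two points $P_0,P_1\in G$ within their line.

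Choose $\theta<1$ and a domain $N\Subset\{|s|^2<\theta U\}$ that contains $P_0$, $P_1$ and the closure of a small ball $\Ball$ about the origin. Fix $c<1$ with $\omega_{\Ball,N}<c$ at $P_0$ and $P_1$. For large $j$, the $\C$-convex domain $G^j=\{z\in\Omega_j,\ |s|^2<\theta V_j\}$ contains $N$, so $\omega_{\Ball,G^j}\leq\omega_{\Ball,N}$ on $N$. By Proposition \ref{level}(a), $P_0$ and $P_1$ are joined within their line by a path in $\{\omega_{\Ball,G^j}<c\}$.

We have $\omega_{\Ball,G^j}(z,s)\geq\omega_{\pi\Ball,\Omega}(z)$. So the path projects into the set $\{\omega_{\pi\Ball,\Omega}\leq c\}$, which is compact by (F3) and independent of $j$. On this set $\theta V_j<U$ for large $j$. Then the path lies in $G$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of the Theorem on Spiral Domains}

Let $m=1$, and regard $e^u|dz|$ as a conformal metric. Under a change of variable $z=f(\zeta)$, the function $u$ becomes $\tilde u=u\circ f+\log|f'|$, and
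\begin{align}\label{eq:transf}
\tilde u_{\zeta\overline\zeta}=A|f'|^2,\qquad \tilde u_{\zeta\zeta}-\tilde u_\zeta^2=Bf'^2+\tfrac12Sf,
\end{align}
where $Sf$ is the Schwarzian derivative. In particular (\ref{eq:Ep}) is M\"obius invariant. Put $c=1+ia$. The map $f(\zeta)=e^{c\zeta}$ is injective on the strip $|\im\zeta|<\beta$, and $Sf=-c^2/2$.

\subsection{Constructing the Potential When $|a|\leq1$}

Let $\tilde u$ depend only on $y=\im\zeta$, and write $p=\tilde u'$. By (\ref{eq:transf}), the inequality $|B|\leq A$ becomes $|p^2+c^2-\tilde u''|\leq\tilde u''$. Put $\Lambda=\pi/(\beta(1+a^2))\geq1$. For $\eta\geq0$ define $\tilde u_\eta(y)$ parametrically by
\begin{align}
y=\frac2\Lambda\int_0^p\re\frac{d\tau}{\tau^2+c^2+\eta},\qquad \tilde u_\eta=\frac1\Lambda\log|p^2+c^2+\eta| ,\qquad p\in\mathbb R.
\end{align}
Since $|a|\leq1$, $y$ is strictly increasing in $p$. For $\eta=0$ its range is $(-\beta,\beta)$, because $\int_0^\infty(\tau^2+c^2)^{-1}d\tau=\pi/(2c)$. The function $\tilde u_0$ is bounded below and tends to $+\infty$ as $|y|\to\beta$. Also $\tilde u_\eta\to\tilde u_0$ locally uniformly as $\eta\to0$.

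For $\eta>0$ the function $\tilde u_\eta$ is smooth. With $w=p^2+c^2+\eta$, it satisfies $\tilde u_\eta'=p$ and $\tilde u_\eta''=\Lambda|w|^2/(2\re w)$. Hence $|w-\tilde u_\eta''|\leq\tilde u_\eta''$, and the corresponding function of $z$ satisfies $|B|\leq A+\eta/(4|f'|^2)$. So $U=|cz|e^{-\tilde u_0}$ has the approximation property (\ref{eq:approx}). The quotient $U/q$ tends to $0$ as $|y|\to\beta$ and as $|\re\zeta|\to\infty$. Thus $U$ is admissible on $\Sigma_{a,\beta}$, and Lemma \ref{strict} gives $(*)$.

\subsection{Bounding the Winding When $|a|>1$}

The next lemma is a quantitative statement in the spirit of \cite{ZZ}.

\begin{lemma}\label{wind}
Let $(\Omega',V)$ be a regular pair in the plane, and let $Z$ be a M\"obius coordinate in which $\Omega'$ contains $\{|Z|\leq e^{-L}\}$ and $\{|Z|\geq e^L\}\cup\{\infty\}$. There is a path in $\Omega'$ from $Z=0$ to $Z=\infty$ on which $|Z|$ is nondecreasing, and on which the total variation of $\arg Z$ over $e^{-L}\leq|Z|\leq e^L$ is at most $2L$.
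\end{lemma}

\begin{proof}
Write the metric $|dz|/V$ as $e^u|dZ|$. For each point of $\Omega'$, an element of $\Gamma$ gives a point $W\notin\Omega'$ of the Riemann sphere such that the ratio of this metric to $|dZ|/|Z-W|^2$ is minimal at the given point. (If $W=\infty$, we use $|dZ|$.) Thus $u_Z=-1/(Z-W)$ there, and $e^{-L}<|W|<e^L$.

For $t\in\mathbb R$, the function $f_t=u+\log(|Z|^2+e^{2t})$ is a smooth exhaustion of $\Omega'$, including at $Z=\infty$. At a critical point, $(f_t)_{ZZ}=B$ and $(f_t)_{Z\overline Z}>A>|B|$; at $Z=\infty$ we use the coordinate $1/Z$. So every critical point is a nondegenerate minimum. Hence there is exactly one, $Z(t)$, and it depends smoothly on $t$. The critical point equation gives $W=-e^{2t}/\overline Z$. In particular $Z(t)\neq0,\infty$, and we may write
\[
Z=e^{\xi_1+i\vartheta},\qquad W=-e^{\xi_2+i\vartheta},\qquad \xi_1+\xi_2=2t,\qquad|\xi_2|<L .
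\]
Therefore $\xi_1\to\pm\infty$ as $t\to\pm\infty$.

Differentiating $u_Z=-1/(Z-W)$ in $t$ gives $B\dot Z+A\dot{\overline Z}=-\dot W/(Z-W)^2$. Multiply by $\dot Z$ and take real parts:
\begin{align}
0\leq A|\dot Z|^2+\re(B\dot Z^2)=\frac{|Z||W|}{(|Z|+|W|)^2}\,\big(\dot\xi_1\dot\xi_2-\dot\vartheta^2\big).
\end{align}
Since $\dot\xi_1+\dot\xi_2=2$, both $\xi_1$ and $\xi_2$ are nondecreasing, and $|\dot\vartheta|\leq(\dot\xi_1\dot\xi_2)^{1/2}$. On the interval where $|\xi_1|\leq L$, each of $\xi_1,\xi_2$ increases by at most $2L$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Suppose that $\Sigma=\Sigma_{a,\beta}$ satisfies $(*)$. For large $T$ put
\[
p_0=e^{-cT},\qquad p_1=e^{cT},\qquad Z=e^T\,\frac{z-p_0}{z-p_1}.
\]
The domain $\Sigma$ is invariant under the maps $z\mapsto e^{ct}z$, $t\in\mathbb R$. So it contains the discs $|z-p_j|\leq\varepsilon|p_j|$, with $\varepsilon$ independent of $T$. Hence it contains the compact sets $\{|Z|\leq e^{-L}\}$ and $\{|Z|\geq e^L\}\cup\{\infty\}$, where $L=T+C$ and $C\geq1$ is independent of $T$. Choose a regular pair with $\Omega'\Subset\Sigma$ containing both sets, and apply Lemma \ref{wind}.

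The resulting path has a subarc that crosses the annulus $2e^{-T}\leq|z|\leq e^T/2$ and stays in it. In this annulus
\[
Z=-\frac{e^T}{p_1}\,z\,\frac{1-p_0/z}{1-z/p_1}.
\]
So $|\log|Z||\leq L$ on the subarc, and $\arg Z-\arg z$ varies by a bounded amount there. On $\Sigma$ we have $\arg z=a\log|z|+(1+a^2)\im\zeta$. Thus $\arg Z$ changes by $2|a|T+O(1)$ in absolute value along the subarc. The lemma gives $2|a|T\leq2T+O(1)$, and so $|a|\leq1$. This completes the proof of Theorem \ref{spiral}. \qed

\appendix
\section{Minimax Lemma}

The following lemma is the nonsmooth form of (\ref{eq:schur}). Its proof uses the vanishing of cohomology of Runge sets, in the spirit of Alexander's linking argument for polynomial hulls \cite{Ale}. We allow a psh function to be identically $-\infty$.

\begin{lemma}\label{minimax}
Let $T\subset\C^d$ be open, and let $W\subset T\times\C$ be a pseudoconvex open set. Assume that for each $t\in T$ the fibre $W_t$ is a simply connected domain containing $0$ and $1$. If $\varphi$ is psh on $W$, then
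\[
\mu(t)=\inf_\gamma\max_{\lambda\in\gamma}\varphi(t,\lambda)
\]
is psh on $T$. Here $\gamma$ runs over the paths from $0$ to $1$ in $W_t$.
\end{lemma}

\begin{proof}
The function $\mu$ is upper semicontinuous, since a path in $W_t$ also lies in the nearby fibres. After restricting to a complex line, we may assume that $T$ is a disc in $\C$. If upper semicontinuous functions decrease to $\varphi$, their minimax functions decrease to $\mu$. We use this twice.

First, replace $\varphi$ by $\max\{\varphi,-1/\eta\}+\eta\psi$, where $\psi\geq0$ is a continuous psh exhaustion of $W$ and $\eta\downarrow0$. So we may assume that the sublevel sets of $\varphi$ are relatively compact in $W$. Fix $t_0\in T$. For $t$ near $t_0$, only paths in one such sublevel set matter. Hence there are a disc $\Delta\ni t_0$ and a bounded simply connected domain $O\ni0,1$, with $\overline\Delta\times\overline O\subset W$, such that $\mu$ can be computed on $\Delta$ using paths in $O$. From now on we use only such paths. Second, by mollification we may assume that $\varphi$ is continuous near $\overline\Delta\times\overline O$.

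Let $\Delta'\Subset\Delta$ be a disc with centre $t_1$, and let $h$ be a harmonic polynomial with $\mu<h$ on $\partial\Delta'$. We must show that $\mu(t_1)\leq h(t_1)$. Subtracting $h$ from $\varphi$, we may assume $h=0$. Suppose that $\mu(t_1)>0$, and put
\[
Y=\{(t,\lambda)\in\Delta\times O:\varphi(t,\lambda)<0\}.
\]
By the maximum principle, $Y$ contains $\overline{\Delta'}\times\{0,1\}$, and the components of each fibre $Y_t$ are simply connected. The set $Y$ is a sublevel set of a psh function on the Runge domain $\Delta\times O$. So it is pseudoconvex and Runge in $\C^2$, and $H^2(Y,\C)=0$ \cite[Section 4.3 and Theorem 2.7.11]{Hor90}.

Since $\mu(t_1)>0$ and $\varphi$ is uniformly continuous, there is a disc $\Delta''\Subset\Delta'$ about $t_1$ such that $\Delta''\times\{0\}$ and $\Delta''\times\{1\}$ lie in different components of $Y\cap(\Delta''\times O)$. Let $\chi$ be the indicator function of the second component. Let $\alpha$ be a smooth $2$-form in $t$, with compact support in $\Delta''$ and integral $1$. Then $\chi\alpha$, extended by zero, is a closed $2$-form on $Y$. Write $\chi\alpha=d\theta$. By Stokes' theorem,
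\begin{align}\label{eq:stokes}
\int_{\partial\Delta'\times\{1\}}\theta-\int_{\partial\Delta'\times\{0\}}\theta=1 .
\end{align}

Over a neighbourhood of $\partial\Delta'$, the form $\theta$ is closed and $\mu<0$. For $t$ in this neighbourhood, $0$ and $1$ lie in the same simply connected component of $Y_t$. So the integral $I(t)$ of $\theta$ from $0$ to $1$ in $Y_t$ is well defined. Locally in $t$ it can be computed along a fixed path, and hence $dI=\theta|_{\lambda=1}-\theta|_{\lambda=0}$. Therefore the left-hand side of (\ref{eq:stokes}) is zero, which is a contradiction.
\end{proof}

\end{document}
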